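# QCD Corrections to $\epsilon_b$ from Nonstandard Top Quark Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-loop QCD correction to the $Z\to b\bar b$ parameter $\epsilon_b$ for arbitrary nonstandard $t$-$t$-$Z$ and $t$-$b$-$W$ couplings, including its finite part. For the right-handed $t$-$t$-$Z$ coupling we also derive the three-loop anomalous dimension and sum the next-to-next-to-leading QCD logarithms. The main tool is a relation of the Crewther type for scalar quark densities.

## 1. Introduction and Motivations

Measurements at the $Z$ pole test the gauge couplings of the top quark through loops. Yuan's lectures [1], which build on Refs. [2,3], describe deviations from the Standard Model (SM) by

$$
{\cal L}=\frac{g}{2\cos\theta_W}Z_\mu\left(\kappa_L\bar t_L\gamma^\mu t_L+\kappa_R\bar t_R\gamma^\mu t_R\right)+\frac g{\sqrt2}\left(\kappa_L^{\rm CC}W^+_\mu\bar t_L\gamma^\mu b_L+{\rm h.c.}\right).\tag{1}
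$$

The constraints obtained there rest on two one-loop logarithms,

$$
\delta\epsilon_1=12x(\kappa_R-\kappa_L+\kappa_L^{\rm CC})\ln\frac{\Lambda^2}{m^2},\qquad
\delta\epsilon_b=x(4\kappa_L-\kappa_R)\ln\frac{\Lambda^2}{m^2}.\tag{2}
$$

Here $m$ is the top mass, $\Lambda$ is the scale of new physics, and $x=m^2/(16\pi^2v^2)$ with $v=246$ GeV.

Equation (2) has since been extended to nonlinear terms [4] and to rare meson decays [5]. In the SM effective field theory (SMEFT), the one-loop running [6] and the one-loop matrix elements [7] are known, and the two-loop running was completed this year [8]. The most accurate predictions are those of Haisch and Stefanek [9], at next-to-leading-logarithmic (NLL) order.

The next order (NNLL) requires two-loop matrix elements and three-loop anomalous dimensions. Two-loop matrix elements exist in the SM [10] and for a few operators, such as four-quark operators [11]. To our knowledge, neither ingredient has been given for the contribution of Eq. (1) to $\epsilon_b$.

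We obtain three results, all at first order in $x$ and in the limit $g\to0$.

1. The dependence of $\epsilon_b$ on the three couplings is found to all orders in $\alpha_s$.
2. The complete $O(x\alpha_s)$ term is computed for all three couplings.
3. The $O(x\alpha_s^2)$ anomalous dimension is computed for $\kappa_R$, including the axial anomaly. This completes NNLL order in QCD for that coupling.

We do not obtain the three-loop coefficient for $\kappa_L$. We also leave aside $\epsilon_1$, which involves only current two-point functions with known QCD corrections [12].

The gaugeless limit is that of Refs. [1,13]. The conformal argument adapts Crewther's, in the form developed for QCD in Refs. [14,15]. The idea of reading the running of a current from an operator product coefficient appears in conformal perturbation theory [16].

Sec. 2 reduces $\epsilon_b$ to forward scattering amplitudes. Secs. 3 and 4 contain the two-loop and three-loop calculations. The logarithms are summed in Sec. 5, and Sec. 6 concludes.

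## 2. The $b$-$b$-$Z$ Vertex in the Chiral Lagrangian

All quarks except the top are massless, and flavor mixing is neglected. We use the $\overline{\rm MS}$ scheme in $d=4-2\varepsilon$ dimensions, with

$$
a=\frac{\alpha_s}{4\pi},\qquad h=C_Fa,\qquad L=\ln\frac{\mu^2}{m^2},\qquad V=1+\kappa_L^{\rm CC}.
$$

A dot denotes $d/d\ln\mu^2$. Then $\dot a=\beta=-\beta_0a^2+\dots$ and $\dot m=-\gamma m$, where $\gamma=3h+\gamma_1a^2+\dots$ and

$$
\beta_0=\tfrac{11}3C_A-\tfrac43T_Fn_f,\qquad
\gamma_1=C_F\left(\tfrac32C_F+\tfrac{97}6C_A-\tfrac{10}3T_Fn_f\right).
$$

On open quark lines $\gamma_5$ anticommutes. The singlet axial current is normalized as in Ref. [17], so that the anomaly equation has its one-loop form with a minimally subtracted $G\tilde G$.

The anomaly induces shifts $\kappa^q_{L,R}$ for every quark, which we normalize as in Eq. (1). Define

$$
\bar\kappa_{L,R}=\kappa_{L,R}-\kappa_L^b,\qquad
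\kappa_5=\sum_q(\kappa_R^q-\kappa_L^q),\qquad
\epsilon_b^0=\kappa_L^d-\kappa_L^b .
$$

As in Ref. [1], the nonuniversal $b$ coupling is absent at tree level, so $\epsilon_b^0=O(x)$. Under QCD, $V$ and $\bar\kappa_L$ do not run. For $T_F=1/2$, Eq. (34) of Ref. [17] gives

$$
\dot{\bar\kappa}_R=\gamma_A\kappa_5,\qquad \dot\kappa_5=n_f\gamma_A\kappa_5,\qquad
\gamma_A=6C_Fa^2+C_F\left(\tfrac{142}3C_A-18C_F-\tfrac43n_f\right)a^3.\tag{3}
$$

The observable $\epsilon_b$ is the value of $\kappa_L^d-\kappa_L^b$ after the top quark has been integrated out. It multiplies a conserved nonsinglet current and is independent of $\mu$.

### 2.1 Effective Lagrangian

Let $\Sigma=\exp(i\phi^a\tau^a/v)$ and $\Sigma^a_\mu=-\frac i2{\rm Tr}(\tau^a\Sigma^\dagger D_\mu\Sigma)$. The gauge invariant form of Eq. (1) follows on replacing $gZ_\mu/(2\cos\theta_W)$ by $-\Sigma^3_\mu$ and $gW^\pm_\mu/2$ by $-\Sigma_\mu^\pm$.

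We probe the vertex with a constant hypercharge field $z_\mu=-g'B_\mu/2$. Then $\Sigma^3_\mu=-z_\mu+\dots$ and $\Sigma^\pm_\mu=\partial_\mu\phi^\pm/v+\dots$. Each field couples to $z$ through $\partial-iez$. For a quark, $e=-2(Q-T_3)+\kappa$. We subtract a multiple of the conserved baryon number to make $b_L$ neutral:

$$
e_{b_L}=0,\qquad e_{t_L}=\bar\kappa_L,\qquad e_{t_R}=\bar\kappa_R-1,\qquad e_{\phi^+}=-1 .\tag{4}
$$

From now on we work in Euclidean space and write $\hat q=\gamma_\mu q_\mu$. The charged vertex is proportional to $V\partial_\mu\phi^+\bar t_L\gamma_\mu b_L$. Integrating by parts and using the field equations turns it, up to the phase of $\phi^+$, into

$$
\frac{\sqrt2V}v\,\phi^+\left(m\,\bar t_Rb_L-i\bar\kappa_L\,\bar t_L\hat z\,b_L\right).\tag{5}
$$

Vertices containing $\phi^+\phi^-$ give scaleless tadpoles. Neutral scalars do not distinguish $b$ from $d$, and neither do scalars attached to closed quark loops. At order $1/v^2$, therefore, only graphs with two vertices (5) on the open quark line contribute to $\epsilon_b$.

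Sort these graphs by the position of $z$. The induced charge of $b_L$ is

$$
\delta e=|V|^2\left[e_{t_L}n_L+e_{t_R}n_R-e_{\phi^+}n_\phi-4\bar\kappa_Ln_J+n_5\right].
$$

The first four $n$'s are independent of the couplings, and $n_J$ comes from the explicit $z$ in Eq. (5). In $n_5$ the field $z$ couples to a closed quark loop. This term is linear in the axial charges and starts at $O(xa^2)$.

A common charge of $t_L$, $t_R$ and $\phi^+$ can be removed by shifting the loop momentum. Hence $n_L+n_R=n_\phi$, and to all orders in $\alpha_s$

$$
\epsilon_b=\epsilon_b^0-|V|^2\left[n_L+\bar\kappa_R(n_\phi-n_L)+\bar\kappa_L(n_L-4n_J)+n_5\right].\tag{6}
$$

An insertion on $t_L$ needs two extra chirality flips, so $n_L$ has no overall divergence. The SM axial charges sum to zero, so $n_5$ has none when $\kappa_5=0$. Thus $\kappa_L^{\rm CC}$ by itself only multiplies the SM result by $|V|^2$. This extends to all orders in QCD the observation of Ref. [1] that $\kappa_L^{\rm CC}$ produces no logarithm in $\epsilon_b$.

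The SM result is $\epsilon_b=-2x(1-\pi\alpha_s/3)$ with the pole mass in $x$ [10]. Since $m_{\rm pole}=m[1+h(3L+4)]$,

$$
n_L=2x\left[1+h(6L+8-\pi^2)\right].\tag{7}
$$

### 2.2 Renormalization

Let ${\cal T}_\Gamma(q)$ be the QCD forward amplitude in which a $b_L$ of zero momentum absorbs momentum $q$ at the vertex $\bar t\,\Gamma b_L$ and returns it at $\bar b_Lt$. Put $s=q^2$ and $u=s/m^2$, and define

$$
{\cal T}_1=-i\hat q\,\frac{F_\phi}{s},\qquad
\langle{\cal T}_{\hat z}\rangle=m\hat z\,\frac{F_J}{s}.
$$

The brackets denote an average over the direction of $q$. At tree level $F_\phi=F_J=u/(1+u)$.

The graphs for $n_\phi$ and $n_J$ give

$$
-i\hat z\,\delta e=-\frac{2|V|^2}{v^2}\int\frac{d^dq}{(2\pi)^d}
\left[\frac{m^2{\cal T}_1}{(q+z)^2}-\frac{2i\bar\kappa_Lm\,{\cal T}_{\hat z}}{q^2}\right].
$$

We normalize each loop as $\int_k=\Gamma(1-\varepsilon)\mu^{2\varepsilon}\int d^dk/\pi^{d/2}$, which is equivalent to $\overline{\rm MS}$. Expanding to first order in $z$,

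$$
n_i=x\,w_i\int_0^\infty\frac{ds}s\left(\frac{\mu^2}s\right)^{\varepsilon}F_i,\qquad
w_J=\frac1{1-\varepsilon},\quad w_\phi=\frac4d\,w_J .\tag{8}
$$

The mass counterterms are included in $F_i$.

Take $\mu\gg m$ and split the integral at $s=\mu^2$. The lower part is finite in four dimensions. In the upper part we may set $m=0$ in $F_i$. Minimal subtraction then gives

$$
n_i=x\int_0^{\mu^2}\frac{ds}sF_i+xK_i(a),\tag{9}
$$

where $K_i$ is the finite part of the massless upper integral. Powers of $m^2/\mu^2$ cancel between the two parts and are dropped.

The product $xF_i$ is renormalization group invariant. Let $C_i(a)$ be the massless $F_i$ at $s=\mu^2$. Differentiating Eq. (9) gives

$$
\dot n_i=x\rho_i,\qquad \rho_i=C_i+(\beta\,\partial_a-2\gamma)K_i .\tag{10}
$$

So $\rho_i$ at order $a^2$ needs $C_i$ at order $a^2$, but $K_i$ only at order $a$. Write the massless amplitude in $d$ dimensions as $F_i=1+h[c_i(\mu^2/s)^\varepsilon-6/\varepsilon]$. Then

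$$
K_i=\text{finite part of}\ \ w_i\left[\frac1\varepsilon+h\left(\frac{c_i}{2\varepsilon}-\frac6{\varepsilon^2}\right)\right].\tag{11}
$$

## 3. Two Loop Corrections

We use the Landau gauge. For later use, the gluon denominator is taken to be $(k^2)^\lambda$. Let $l=k+q$ and $\Delta=l^2+m^2$, and let $\perp$ mean transverse to $k$. Define

$$
\{\sigma,\ H_\lambda,\ \chi\}=(d-1)\int_k\frac1{(k^2)^\lambda\Delta}
\left\{1,\ \frac{q\cdot l}{q^2},\ \frac{k\cdot q}{k^2q^2}\right\}.
$$

The vector field $q(k\cdot l)-k(q\cdot l)$ is orthogonal to $l$. Its divergence with respect to $k$ is $(1-d)\,q\cdot l$, and its product with $k$ is $-k^2q_\perp^2$. Integration by parts therefore gives

$$
\int_k\frac{q_\perp^2}{(k^2)^\lambda\Delta}=\frac{q^2H_\lambda}{2\lambda}.\tag{12}
$$

The numerators simplify as follows.

- In the self-energy, the projection of $\gamma_\perp\hat l\gamma_\perp$ on $q$ is $-(d-1)q\cdot l+2q_\perp^2$.
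- In the box, the projection of $\gamma_\perp\hat k\hat l\hat k\gamma_\perp/k^2$ on $q$ is $-(d-1)q\cdot l+2(d-2)q_\perp^2$.
- In the scalar vertex, $\gamma_\perp(\hat l+im)\hat k\gamma_\perp$ integrates like $(d-1)(k\cdot l-im\hat k)$.

With Eq. (12), the three corrections are

$$
\begin{aligned}
\text{inverse top propagator:}&\quad h\left[m\sigma+i\hat q\,\tfrac{\lambda-1}\lambda H_\lambda\right],\\
\text{scalar vertex:}&\quad h\left[\sigma+(i\hat q+m)(-i\hat q)\chi\right],\\
\text{box in }{\cal T}_1\text{:}&\quad -i\hat q\,h\,\tfrac{d-3-\lambda}{\lambda+1}H_{\lambda+1}.
\end{aligned}\tag{13}
$$

For ${\cal T}_{\hat z}$ we also use $\gamma_\mu\hat k\gamma_\perp\gamma_\mu=(d-4)\hat k\gamma_\perp$. At $\lambda=1$, the correction to the vector vertex and the box together add

$$
h\,\frac{d-4}d\left[\frac{u\,\sigma}{1+u}+(d-1)s\int_k\frac1{k^4\Delta}\right]\tag{14}
$$

to $F_J$. The ultraviolet pole of the first term cancels the infrared pole of the second, so Eq. (14) vanishes at $d=4$.

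For $\lambda=1$, Feynman parameters give

$$
\sigma=\frac3\varepsilon+\bar\sigma,\qquad
\bar\sigma=3L+4-3\,\frac{1+u}u\ln(1+u),\qquad
s\chi=3\left[\frac{\ln(1+u)}u-1\right].
$$

The box in Eq. (13) needs only the infrared pole of $H_2$, which is $-3/[\varepsilon(s+m^2)]$. After mass renormalization,

$$
F_J=\frac u{1+u}+2h\bar\sigma\frac{u^2}{(1+u)^2},\qquad
F_\phi=F_J+h\left[\frac{3u}{1+u}+\frac{6\ln(1+u)}u-6\right].\tag{15}
$$

As $u\to0$, both functions tend to $u$ with no $O(h)$ correction, as current algebra requires. Their integrals are elementary:

$$
\int_0^{\mu^2}\frac{ds}sF_J=L+h(3L^2+2L-8),\qquad
\int_0^{\mu^2}\frac{ds}sF_\phi=L+h(3L^2-L-2).\tag{16}
$$

For the massless amplitudes put $s=\mu^2=1$ and $G_\lambda=\int_k(k^2)^{-\lambda}l^{-2}$. The standard one-loop formula gives

$$
G_{\lambda+1}=\frac{\lambda+2-d}\lambda G_\lambda,\qquad
G_1=\frac{1+O(\varepsilon^3)}{\varepsilon(1-2\varepsilon)},\qquad
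G_{1+\varepsilon}=\frac{1+O(\varepsilon^3)}{2\varepsilon(1-3\varepsilon)} .
$$

It follows that $H_\lambda=\frac{(d-1)(d-2)}{2(d-\lambda-1)}G_\lambda$ and $\sigma+\chi=-H_{\lambda+1}$. Equations (13) and (14) become

$$
c_\phi(\lambda)=\frac{(d-1)(d-2)}{2\lambda}G_\lambda
\left[2+\frac{\lambda+3-d}{\lambda+1}-\frac{\lambda-1}{d-\lambda-1}\right],\qquad
c_J=(d-1)G_1\left[2-\frac{(d-4)^2}d\right].\tag{17}
$$

Thus $c_\phi(1)=6/\varepsilon+5+9\varepsilon+\dots$ and $c_J=6/\varepsilon+8+13\varepsilon+\dots$. Equations (10) and (11) yield

$$
K_\phi=\tfrac32+3h,\qquad K_J=1+\tfrac{15}2h,\qquad \rho_\phi=1-4h,\qquad\rho_J=1+2h .\tag{18}
$$

Inserting Eqs. (7), (9), (16) and (18) in Eq. (6), we find

$$
\boxed{\begin{aligned}
\epsilon_b=\epsilon_b^0-|V|^2x\Big\{&2+h(12L+16-2\pi^2)\\
&+\bar\kappa_R\left[L-\tfrac12+h(3L^2-13L-15+2\pi^2)\right]\\
&-\bar\kappa_L\left[4L+2+h(12L^2-4L-18+2\pi^2)\right]+O(a^2)\Big\}.
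\end{aligned}}\tag{19}
$$

This is exact in the nonstandard couplings. Its one-loop logarithms reproduce $\delta\epsilon_b$ of Eq. (2).

## 4. Three Loop Corrections for the Right-Handed Coupling

### 4.1 The conformal limit

Let $S=\bar t_Rb_L$. The massless forward amplitude at zero quark momentum is an operator product coefficient [18]. Specifically, $C_\phi$ is the momentum-space coefficient of $\bar b_L\gamma_\nu b_L$ in $S^\dagger(y)S(0)$.

The other operators of dimension three in this product are $\bar t_R\gamma_\nu t_R$ and flavor singlet currents. By flavor symmetry, they have no two-point function with the conserved current

$$
j_\mu=\bar b_L\gamma_\mu b_L-\bar d_L\gamma_\mu d_L .
$$

Suppose that $\beta=0$. Then $S$ has dimension $3-\eta$ with $\eta=2\gamma$. Set $\mu=1$ and $I_{\mu\nu}=\delta_{\mu\nu}-2X_\mu X_\nu/X^2$, and write

$$
\langle S^\dagger(y)S(0)\rangle\propto\frac{N_S}{(y^2)^{3-\eta}},\qquad
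\langle j_\mu(X)\,\bar b_L\gamma_\nu b_L(0)\rangle\propto\frac{D\,I_{\mu\nu}}{X^6},\qquad
S^\dagger(y)S(0)\big|_{b_L}\propto\frac{N\,y_\nu\,\bar b_L\gamma_\nu b_L}{(y^2)^{2-\eta}} .
$$

The omitted constants do not depend on $a$, and are chosen so that $N_S=D=N=1$ in the free theory. With this choice $D$ is the nonsinglet Adler function.

Conformal symmetry allows only one structure for the three-point function [19]:

$$
\langle j_\mu(X)S^\dagger(y)S(0)\rangle\propto
\frac{N_S}{(y^2)^{2-\eta}X^2(X-y)^2}\left[\frac{(X-y)_\mu}{(X-y)^2}-\frac{X_\mu}{X^2}\right].
$$

Its coefficient is $N_S$ because the flux of $j_\mu$ through a small sphere around $X=0$ is the charge of $S$ times $\langle S^\dagger S\rangle$. For $y\to0$ the bracket tends to $-I_{\mu\nu}y_\nu/X^2$. Comparison with the operator product gives $ND=N_S$.

To return to momentum space, use

$$
\int d^4y\,\frac{e^{iqy}}{(y^2)^\alpha}=\pi^24^{2-\alpha}\frac{\Gamma(2-\alpha)}{\Gamma(\alpha)}s^{\alpha-2}.
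$$

Let $\Pi(s)$ be the transform of $\langle S^\dagger S\rangle$. Let $D_S$ be $s\,\partial_s(\Pi/s)$ at $s=\mu^2$, normalized to one in the free theory. Then

$$
D_S=N_S\,4^\eta\frac{2\,\Gamma(1+\eta)}{(1-\eta)\Gamma(3-\eta)},\qquad
C_\phi=N\,4^\eta\frac{\Gamma(1+\eta)}{\Gamma(2-\eta)} .
$$

Their ratio gives, to all orders in the conformal limit,

$$
\boxed{C_\phi=(1-\gamma)(1-2\gamma)\,\frac{D_S}D\qquad(\beta=0).}\tag{20}
$$

### 4.2 General case

The term that violates the conformal Ward identities of massless QCD is proportional to $\beta(a)/a$, and first affects these correlators at order $a^2$ [15]. At that order both sides of Eq. (20) are linear combinations of $C_F^2$, $C_FC_A$ and $C_FT_Fn_f$, and they agree when $\beta_0=0$. Therefore

$$
C_\phi=(1-\gamma)(1-2\gamma)\frac{D_S}D+\nu\,C_F\beta_0a^2+O(a^3),\tag{21}
$$

where $\nu$ is a pure number.

The two correlators are known [20,21]:

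$$
\begin{aligned}
D_S&=1+17h+C_Fa^2\left[C_F\left(\tfrac{691}4-36\zeta_3\right)+C_A\left(\tfrac{893}4-62\zeta_3\right)-T_Fn_f(65-16\zeta_3)\right],\\
D&=1+3h+C_Fa^2\left[-\tfrac32C_F+C_A\left(\tfrac{123}2-44\zeta_3\right)-T_Fn_f(22-16\zeta_3)\right].
\end{aligned}
$$

The first term of Eq. (21) is then

$$
1+5h+C_Fa^2\left[C_F\left(\tfrac{79}4-36\zeta_3\right)+C_A\left(\tfrac{453}4-18\zeta_3\right)-33T_Fn_f\right].\tag{22}
$$

The term $5h$ agrees with the direct calculation in Eq. (17).

To fix $\nu$ we compute the $n_f$ term of $C_\phi$ directly. A quark loop multiplies the gluon propagator by $-aT_Fn_f\frac{2(d-2)}{d-1}G_1(k^2)^{-\varepsilon}$, so Eq. (17) applies with $\lambda=1+\varepsilon$. In units of $C_FT_Fn_fa^2$ the contributions are

$$
\begin{aligned}
\text{graphs:}&\quad -\frac{2(d-2)}{d-1}G_1\,c_\phi(1+\varepsilon)=-\frac4{\varepsilon^2}-\frac{10}\varepsilon-33,\\
\text{coupling counterterm:}&\quad \frac4{3\varepsilon}c_\phi(1)=\frac8{\varepsilon^2}+\frac{20}{3\varepsilon}+12,\\
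\text{counterterm for }m^2\text{:}&\quad -\frac4{\varepsilon^2}+\frac{10}{3\varepsilon}.
\end{aligned}
$$

The poles cancel and the sum is $-21$. Hence $-33-\frac43\nu=-21$, which gives $\nu=-9$.

By Eqs. (10) and (18), the $a^2$ coefficient of $\rho_\phi$ is that of $C_\phi$ minus $3\gamma_1+3C_F(\beta_0+6C_F)$. We obtain

$$
\boxed{\rho_\phi=1-4C_Fa+C_Fa^2\left[-C_F\left(\tfrac{11}4+36\zeta_3\right)+C_A\left(\tfrac{83}4-18\zeta_3\right)-7T_Fn_f\right].}\tag{23}
$$

A second fixed point provides a check. In $d$ dimensions, both $a$ and $x$ stop running when $\varepsilon=\beta/a=-2\gamma$, and $K_\phi$ then drops out. The conformal argument in $d$ dimensions gives

$$
\rho_\phi=\frac{\gamma_{SS}}{(1-\varepsilon)\,D(a,\varepsilon)},\qquad
D(a,\varepsilon)=D+3h\varepsilon\left(\tfrac{15}2-8\zeta_3\right)+\dots
$$

Here $\gamma_{SS}$ is the anomalous dimension of the scalar correlator, Eq. (16) of Chetyrkin [20], normalized to one. The factor $1-\varepsilon$ is the ratio of the free fermion and free scalar current two-point functions, relative to its value at $d=4$.

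The fixed point requires $\beta_0=6C_F$ at this order. There this expression and Eq. (23) both equal

$$
1-4h+C_Fa^2\left[C_F\left(\tfrac{115}4-36\zeta_3\right)+C_A\left(\tfrac32-18\zeta_3\right)\right].
$$

The agreement tests the values of $\nu$ and $K_\phi$ against a published three-loop quantity that was not used to derive them.

### 4.3 The axial anomaly

It remains to find the scale dependence of $n_5$. For gluon momenta far above $m$, the closed loop inserts a Chern–Simons term proportional to $\kappa_5\,\epsilon_{\alpha\beta\rho\sigma}z_\rho k_\sigma/k^4$ in the gluon propagator. In four dimensions this amounts to the replacement

$$
h\,\frac{\gamma_\perp\hat l\gamma_\perp}{k^2}\ \to\ \pm\frac{4\omega}3\frac{W}{k^4},\qquad
W=\hat z\,(k\cdot l)-\hat k\,(z\cdot l).\tag{24}
$$

The upper sign applies on a left-handed spinor. The self-energy at zero momentum then shifts the quark charge by $\pm\omega\int dk^2/k^2$. Comparison with Eq. (3) fixes $\omega=3C_Fa^2\kappa_5$.

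At fixed $q$, this self-energy is the only ultraviolet divergent subgraph. With an infrared cutoff $k^2>\delta^2$, its logarithm in $d$ dimensions is

$$
\frac4d\int_k\frac{\theta(k^2-\delta^2)}{k^4}=\frac1\varepsilon+\frac32+\ln\frac{\mu^2}{\delta^2}.
$$

Minimal subtraction of $G\tilde G$ is therefore equivalent to a four-dimensional cutoff $k^2<M^2=e^{3/2}\mu^2$.

Because $\hat k$ anticommutes with the gluon vertices, the self-energy, vertex and box graphs combine into

$$
\delta{\cal T}_1=\frac{4i\omega}3\int_k\frac{\hat r\,W\hat r}{k^4l^2},\qquad r=\frac q{q^2}-\frac k{k^2}.
$$

The tree insertion on $t_R$ is $-i\bar\kappa_R\hat q\hat z\hat q/q^4$. After averaging, it has the form of Eq. (8) with $w=1/(1-\varepsilon/2)$. Hence $C=\bar\kappa_R$ and $K=\bar\kappa_R/2$.

In the same normalization, with $q^2=\mu^2=1$, the average of $\delta{\cal T}_1$ gives

$$
\delta C=-\frac{2\omega}3\int_{\delta^2}^{M^2}\frac{d\xi}\xi\,A(\xi),\qquad
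A=\left\langle\frac{r^2(k\cdot l)+2(r\cdot k)(r\cdot l)}{l^2}\right\rangle,\qquad \xi=k^2 .
$$

Using $\langle1/l^2\rangle=1/\max(1,\xi)$ and $2k\cdot q=l^2-1-\xi$,

$$
A=-\frac32+2\xi+\frac{\xi^2}2\quad(\xi<1),\qquad
A=\frac32+\frac2\xi-\frac5{2\xi^2}\quad(\xi>1).
$$

Thus $\delta C=-\omega(\ln M^2+\ln\delta^2+2)$.

The external $b_L$ also acquires the universal charge $\omega\ln(M^2/\delta^2)$. Normalizing its kinetic term subtracts this charge from that of $t_R$, as in Eq. (4). The infrared cutoff cancels, and

$$
C=\bar\kappa_R-2\omega(\ln M^2+1)=\bar\kappa_R-5\omega .
$$

Finally, differentiating Eq. (9) adds $\dot{\bar\kappa}_R/2=\omega$ from $K$. The anomaly therefore contributes $-4\omega=\kappa_5\rho_5$ to the anomalous dimension, where

$$
\rho_5=-12C_Fa^2 .\tag{25}
$$

A different treatment of $\gamma_5$ in the overall three-loop subtraction would shift $\epsilon_b^0$ by a finite term of order $xa^2$. That would change Eq. (25) only at order $a^3$.

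## 5. Summing the Logarithms

Since $\epsilon_b$ is independent of $\mu$,

$$
\dot\epsilon_b^0=|V|^2x\left[\bar\kappa_R\rho_\phi-4\bar\kappa_L\rho_J+\kappa_5\rho_5\right].\tag{26}
$$

For three colors and six flavors,

$$
\rho_\phi=1-\tfrac{16}3a+\left(\tfrac{451}9-136\zeta_3\right)a^2,\qquad
\rho_J=1+\tfrac83a,\qquad \rho_5=-16a^2 .
$$

In the SMEFT, $\kappa_R=-v^2C_{Ht}$ and $\epsilon_b^0=v^2C_b$. Here $C_b$ is the third-generation entry of $C_{Hq}^{(1)}+C_{Hq}^{(3)}$ minus the first-generation entry. With $x=y_t^2/32\pi^2$, Eq. (26) contains the three-loop mixing

$$
\boxed{16\pi^2\frac{dC_b}{d\ln\mu}\supset-y_t^2C_{Ht}\left[1-\frac{16}3a+\left(\frac{307}9-136\zeta_3\right)a^2\right].}\tag{27}
$$

To integrate Eq. (26) we need [17,22]

$$
\beta=-7a^2-26a^3+\tfrac{65}2a^4,\qquad
\gamma=4a+54a^2+\left(\tfrac{2083}3-320\zeta_3\right)a^3 .
$$

Put ${\cal R}=\bar\kappa_RR_\phi-4\bar\kappa_LR_J+\kappa_5R_5$. The sum $\epsilon_b^0+|V|^2x{\cal R}$ is independent of $\mu$ provided that

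$$
(2\gamma-\beta\partial_a)R_{\phi,J}=\rho_{\phi,J},\qquad
(2\gamma-\beta\partial_a-6\gamma_A)R_5=\rho_5+\gamma_AR_\phi .
$$

Solving in powers of $a$ gives

$$
R_\phi=\frac1a-\frac{131}{12}+\left(\frac{168}5\zeta_3-\frac{3457}{270}\right)a,\qquad
R_5=1-\frac{10}9a,\qquad R_J=\frac1a-\frac{119}{12}.
$$

Consequently

$$
\epsilon_b^0(m)=\epsilon_b^0(\Lambda)-|V|^2\left([x{\cal R}]_{\mu=m}-[x{\cal R}]_{\mu=\Lambda}\right).\tag{28}
$$

The couplings at the two scales are related by Eq. (3). The combination $\bar\kappa_R-\kappa_5/6$ is constant, and $\kappa_5\propto\exp\left(-\frac{48}7a-\frac{2456}{49}a^2\right)$.

The final prediction is Eq. (19) at $L=0$, with $\epsilon_b^0(m)$ from Eq. (28). For $\kappa_R$ it contains every term $x\,a^n\ln^p(\Lambda^2/m^2)$ with $p\ge n-1$. The boundary value $\epsilon_b^0(\Lambda)$ must be supplied by the underlying theory.

As an illustration, take $m(m)=163$ GeV, $\alpha_s(m)=0.108$ and $\Lambda=3$ TeV. Let $\kappa_R$ be the only nonzero coefficient at $\Lambda$, and write $\delta\epsilon_b=-{\cal N}\,x(m)\,\kappa_R$.

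| Approximation | ${\cal N}$ |
|---|---|
| Eq. (2) | 5.8 |
| Leading QCD logarithms summed | 4.9 |
| Eqs. (19) and (28) | 4.1 |

Most of the reduction is already present at NLL order. The new two-loop constant adds $0.05$ to ${\cal N}$, and the three-loop term of Eq. (27) adds $-0.03$.

## 6. Discussions and Conclusions

The leading logarithm for $\epsilon_b$ in Ref. [1] has been replaced by a complete two-loop QCD formula, Eq. (19), which is exact in $\kappa_L$, $\kappa_R$ and $\kappa_L^{\rm CC}$. The charged coupling factors out to all orders in $\alpha_s$. For $\kappa_R$, the three-loop mixing (27) takes the QCD series one logarithmic order beyond Refs. [8,9]. Each new term is about one percent of the total, so this series converges well.

The three-loop result could be obtained in closed form because $\kappa_R$ couples to a current that is broken only by the Yukawa interaction and the anomaly. In the conformal limit, Eq. (20) expresses the required coefficient through two-point functions to all orders.

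Two limitations remain.

1. For $\kappa_L$ the operator product contains a current, a scalar density and a mass insertion, and the argument of Sec. 4.1 does not fix it. The $a^2$ term of $\rho_J$ is the only number still missing for NNLL accuracy in that coupling.
2. We have not computed terms of order $x^2$ or terms that vanish with the electroweak gauge couplings. They are known at NLL order [9], can be larger than the corrections found here, and must be included in a fit.

## References

[1] C.-P. Yuan, *Top Quark Physics*, MSUHEP-50228 (1995), Lectures One and Two. We use the normalization of Lecture One.

[2] E. Malkawi and C.-P. Yuan, Phys. Rev. D50, 4462 (1994).

[3] R. D. Peccei, S. Peris and X. Zhang, Nucl. Phys. B349, 305 (1991).

[4] F. Larios, M. A. Pérez and C.-P. Yuan, Phys. Lett. B457, 334 (1999).

[5] J. Brod, A. Greljo, E. Stamou and P. Uttayarat, JHEP 02 (2015) 141.

[6] E. E. Jenkins, A. V. Manohar and M. Trott, JHEP 01 (2014) 035.

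[7] S. Dawson and P. P. Giardino, Phys. Rev. D101, 013001 (2020); D105, 073006 (2022).

[8] L. Born, J. Fuentes-Martín and A. E. Thomsen, arXiv:2601.19974.

[9] U. Haisch and B. A. Stefanek, arXiv:2608.10064. See also L. Born, A. Greljo and A. E. Thomsen, arXiv:2604.26817.

[10] J. Fleischer, O. V. Tarasov, F. Jegerlehner and P. Rączka, Phys. Lett. B293, 437 (1992); G. Buchalla and A. J. Buras, Nucl. Phys. B398, 285 (1993).

[11] U. Haisch and L. Schnell, JHEP 02 (2025) 038.

[12] K. G. Chetyrkin, J. H. Kühn and M. Steinhauser, Phys. Lett. B351, 331 (1995).

[13] R. Barbieri, M. Beccaria, P. Ciafaloni, G. Curci and A. Viceré, Nucl. Phys. B409, 105 (1993).

[14] R. J. Crewther, Phys. Rev. Lett. 28, 1421 (1972); D. J. Broadhurst and A. L. Kataev, Phys. Lett. B315, 179 (1993).

[15] V. M. Braun, G. P. Korchemsky and D. Müller, Prog. Part. Nucl. Phys. 51, 311 (2003), hep-ph/0306057.

[16] Y. Nakayama, arXiv:1310.0574.

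[17] S. A. Larin, Phys. Lett. B303, 113 (1993), hep-ph/9302240. Equation numbers refer to the preprint.

[18] S. G. Gorishny, S. A. Larin and F. V. Tkachov, Phys. Lett. B124, 217 (1983).

[19] H. Osborn and A. Petkou, Ann. Phys. 231, 311 (1994).

[20] S. G. Gorishny, A. L. Kataev, S. A. Larin and L. R. Surguladze, Mod. Phys. Lett. A5, 2703 (1990); K. G. Chetyrkin, Phys. Lett. B390, 309 (1997), hep-ph/9608318.

[21] K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, Phys. Lett. B85, 277 (1979); P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, arXiv:1001.3606.

[22] O. V. Tarasov, A. A. Vladimirov and A. Yu. Zharkov, Phys. Lett. B93, 429 (1980).
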